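\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\title{Equations and linear normality of Klein's $A$-curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge5$ be a prime. Klein's {\em $A$-curve} is the image of the modular curve $X(p)$ in the projective space of the even Weil representation. We prove that it is nonsingular for every $p$, and that it is the scheme of maximal minors of an explicit matrix of linear forms. Both facts come from a description of $X(p)$ over $\bZ[1/2p]$ by bilinear equations with at most three terms. We then decide the conjecture of Adler and Ramanan that the linear system defining the $A$-curve is complete. It is true when $p\not\equiv1\pmod{24}$, and it fails by exactly one dimension when $p\equiv1\pmod{24}$.
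\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Fix a prime $p\ge5$, and let $X(p)$ be the compact modular curve of the principal congruence subgroup $\Gamma(p)$. We write $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$. Let $\chi_3$ and $\chi_4$ be the nontrivial Dirichlet characters modulo $3$ and $4$, and put $\chi_{12}=\chi_3\chi_4$. For $n\in\bF_p$, define
\[
A_n(\tau)=\sum_{m\equiv3n\ (p)}\chi_{12}(m)\,q^{m^2/24p},\qquad
z_n(\tau)=\sum_{m\equiv n\ (p)}\chi_4(m)\,q^{m^2/8p}.
\]
Then $A_{-n}=A_n$ and $z_{-n}=-z_n$. The series $A_0,\dots,A_{(p-1)/2}$ have disjoint sets of exponents, so they are linearly independent. The Dedekind function is $\eta(\tau)=\frac12\sum_m\chi_{12}(m)q^{m^2/24}$, and hence $A_0(\tau)=\pm2\eta(p\tau)$.

Let $\bP_+\cong\bP^{(p-1)/2}$ and $\bP_-\cong\bP^{(p-3)/2}$ be the projective spaces of even and of odd functions on $\bF_p$. We use $A_n$ and $z_n$ also for their coordinates. The following theorem is classical; see \cite{AR} for a modern account.

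\begin{theorem}[Klein \cite{Klein}, V\'elu \cite{Velu}]\label{thm: classical}
(1) The map $\tau\mapsto(A(\tau),z(\tau))$ induces a morphism $\varphi:X(p)\to\bP_+\times\bP_-$.\\
(2) Its second component $X(p)\to\bP_-$ is an embedding.
\end{theorem}

\begin{definition}
The images of $X(p)$ in $\bP_+$ and in $\bP_-$ are called the {\em $A$-curve} and the {\em $z$-curve}. We denote by $\cL$ the pullback of $\cO_{\bP_+}(1)$ to $X(p)$.
\end{definition}

The $z$-curve is cut out by quartic equations, which were found by Klein and studied in \cite{Velu} and \cite{AR}. Less is known about the $A$-curve. For $p=7$ it is a space sextic defined by four cubics (Edge \cite{Edge}). For $p=11$ it has degree $25$, and Adler described it as the singular curve of a quartic hypersurface \cite[Appendix V]{AR}. We know of no answer to the following question for general $p$.

\begin{question}\label{q: main}
Is the $A$-curve nonsingular, and what are its equations?
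\end{question}

The $\SL_2(\bF_p)$-invariant line bundles on $X(p)$ are the powers of one bundle $\lambda$, of degree $(p^2-1)/24$ \cite[Theorem 2.4]{Dolgachev}. In this notation $\cL=\lambda^{(p-1)/2}$ (see Remark~\ref{rem: degree}). Adler and Ramanan conjectured that the linear systems defining Klein's two curves are complete. We are concerned here only with the $A$-curve, for which the statement is as follows.

\begin{conjecture}[{\cite[p.~106]{AR}}, as stated in {\cite[\S2]{Dolgachev}}]\label{conj: AR}
The $A$-curve is linearly normal, that is, $\dim H^0(X(p),\cL)=(p+1)/2$.
\end{conjecture}

Dolgachev \cite{Dolgachev}, who assumes $p>5$, records $p=7$ as the only known case.

\subsection{Main results}
For $u,v,w\in\bF_p$ with $u+v+w=0$, consider the equation
\begin{equation}\label{eq: R}
A_u\,z_{v-w}+A_v\,z_{w-u}+A_w\,z_{u-v}=0.
\end{equation}
The left side is alternating in $u,v,w$, and it changes sign when all three are negated. There are $(p-1)(p-2)/6$ three-element sets with sum zero, and $(p-1)/2$ of them are stable under negation. So (\ref{eq: R}) amounts to $(p^2-1)/12$ equations. We write them as $M(A)z=0$, where $M(A)$ is a matrix of linear forms on $\bP_+$ whose columns correspond to $z_1,\dots,z_{(p-1)/2}$.

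\begin{definition}
Let $S$ be the closed subscheme of $\bP_+\times\bP_-$ over $\bZ[1/2p]$ defined by the equations (\ref{eq: R}).
\end{definition}

Our first theorem answers Question~\ref{q: main}.

\begin{theorem}\label{thm: equations}
Let $p\ge5$ be a prime.\\
(1) The scheme $S$ is smooth of relative dimension one over $\bZ[1/2p]$.\\
(2) The morphism $\varphi$ is an isomorphism of $X(p)$ onto $S_\bC$.\\
(3) The projection $S\to\bP_+$ is an isomorphism onto the subscheme defined by the maximal minors of $M(A)$.

In particular, the $A$-curve is nonsingular and isomorphic to $X(p)$, and these minors define it as a scheme.
\end{theorem}

We have $2\eta((\tau+24\nu)/p)=\sum_ne(9\nu n^2/p)A_n(\tau)$. As $\nu$ varies these functions span the same space as the $A_n$, so the theorem gives

\begin{corollary}
The functions $\eta((\tau+24\nu)/p)$, for $0\le\nu<p$, define an embedding of $X(p)$ in projective space.
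\end{corollary}

Our second theorem decides Conjecture~\ref{conj: AR} for every $p$. The smallest counterexample is $p=73$.

\begin{theorem}\label{thm: normal}
Let $p\ge5$ be a prime. Then
\[
\dim H^0(X(p),\cL)=\begin{cases}(p+1)/2&\text{if }p\not\equiv1\pmod{24},\\(p+3)/2&\text{if }p\equiv1\pmod{24}.\end{cases}
\]
In the second case the additional section is given by $\eta(\tau)$.
\end{theorem}

In Section~\ref{sec: relations} we verify (\ref{eq: R}) and describe its symmetries. In Section~\ref{sec: integers} we study the same equations with indices in $\bZ$. Their general solution is a sequence of division values, altered by factors which depend only on the index modulo $6$. For a solution of period $p$ one can move every index into $6\bZ$, where these factors are constant, and this produces an elliptic curve. Section~\ref{sec: scheme} deduces Theorem~\ref{thm: equations}, and Section~\ref{sec: normal} proves Theorem~\ref{thm: normal}. Section~\ref{sec: data} contains examples and further questions.

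\section{The bilinear relations}\label{sec: relations}

\begin{proposition}\label{prop: identity}
The series $A_n(\tau)$ and $z_n(\tau)$ satisfy (\ref{eq: R}). Hence $\varphi$ maps $X(p)$ into $S_\bC$.
\end{proposition}

\begin{proof}
We have
\[
A_uz_{v-w}=\sum\chi_{12}(m)\chi_4(k)\,q^{(m^2+3k^2)/24p},
\]
summed over $m\equiv3u$ and $k\equiv v-w\pmod p$. We may assume $m\equiv k\pmod2$, since the other terms vanish. Put
\[
(m_1,m_2,m_3)=\Bigl(m,\ \frac{3k-m}2,\ \frac{-3k-m}2\Bigr).
\]
These triples run over the set $T$ of integer triples which have sum zero, have entries congruent to each other modulo $3$, and are congruent to $(3u,3v,3w)$ modulo $p$. The exponent of $q$ is $(m_1^2+m_2^2+m_3^2)/36p$.

Put $k_i=(m_{i+1}-m_{i+2})/3$, with indices modulo $3$. Treating the other two products in the same way, we find that the left side of (\ref{eq: R}) is a sum over $T$, in which a triple has coefficient
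\[
\chi_3(m_1)\sum_{i=1}^3\chi_4(m_ik_i).
\]
This is zero if all the $m_i$ are even. Otherwise, after a cyclic permutation, $m_1$ and $m_2$ are odd and $m_3$ is even. From $3k_1=m_1+2m_2$ and $3k_2=-2m_1-m_2$ we get $k_1\equiv m_1$ and $k_2\equiv-m_2\pmod4$. So the two remaining terms cancel.
\end{proof}

Let $\zeta=e(\beta/p)$, where $8\beta\equiv1\pmod p$, and let $\Lambda=\bZ[1/2p,\zeta]$. We define invertible $\Lambda$-linear operators $D$ and $F$ by
\[
(DA)_n=\zeta^{3n^2}A_n,\quad(Dz)_n=\zeta^{n^2}z_n,\quad
(FA)_n=\sum_{m\in\bF_p}\zeta^{6mn}A_m,\quad(Fz)_n=\sum_{m\in\bF_p}\zeta^{2mn}z_m.
\]
Let $G$ be the group of automorphisms of $(\bP_+\times\bP_-)_\Lambda$ which they generate.

\begin{lemma}\label{lem: symmetry}
(1) The scheme $S_\Lambda$ is stable under $G$.\\
(2) Up to nonzero constants, $A(\tau+1)=DA(\tau)$ and $A(-1/\tau)=\sqrt\tau\,FA(\tau)$, and similarly for $z$. In particular $\varphi(X(p))$ is stable under $G$.\\
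(3) Every geometric point of $(\bP_+)_\Lambda$ has a $G$-translate with $A_0\ne0$.
\end{lemma}

\begin{proof}
(1) Consider the function $\Phi(u,v,w)=A_uz_{v-w}$ on the plane $u+v+w=0$. The equations (\ref{eq: R}) say that the sum of its three cyclic permutations is zero. The pair $(u,v-w)$ is a coordinate system on the plane, and
\[
3u^2+(v-w)^2=2(u^2+v^2+w^2).
\]
Hence $D$ multiplies $\Phi$ by $\zeta^{2(u^2+v^2+w^2)}$, and $F$ replaces $\Phi$ by its Fourier transform with kernel $\zeta^{4(uu'+vv'+ww')}$. Both operations commute with cyclic permutation.

(2) Under $\tau\mapsto\tau+1$, the $m$-th term of $A_n$ is multiplied by $e(m^2/24p)$. Since $m^2\equiv1\pmod{24}$ and $m\equiv3n\pmod p$, this factor is a constant times $\zeta^{3n^2}$. By Poisson summation, $\tau\mapsto-1/\tau$ acts on the coefficient function by the Fourier transform on $\bZ/12p\bZ=\bZ/12\bZ\times\bF_p$. On the first factor the real primitive character $\chi_{12}$ is an eigenfunction, and on the second we obtain $F$. For $z$ we argue in the same way with $\chi_4$ and $\bZ/4p\bZ$.

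(3) We have $(FD^\nu A)_0=A_0+2\sum_{m=1}^{(p-1)/2}\zeta^{3\nu m^2}A_m$. The elements $\zeta^{3m^2}$, for $0\le m\le(p-1)/2$, are distinct in every field over $\Lambda$. So these sums vanish for all $\nu$ only if $A=0$.
\end{proof}

\section{Solutions indexed by the integers}\label{sec: integers}

\begin{definition}
Let $B$ be a commutative $\bZ[1/2]$-algebra. A {\em solution} in $B$ is a pair of an even sequence $(A_n)_{n\in\bZ}$ and an odd sequence $(z_n)_{n\in\bZ}$ in $B$, which satisfies (\ref{eq: R}) for all integers $u,v,w$ with sum zero. It is {\em normalized} if $A_0=2$, $z_1=1$ and $A_1\in B^\times$.
\end{definition}

\begin{lemma}\label{lem: universal}
Each term $A_n$ or $z_n$ of a normalized solution is given by an element of $\bZ[A_1^{\pm1},A_2,A_3,A_4,z_3]$ which does not depend on the solution. When $3\mid n$, the element giving $z_n$ is divisible by $z_3$.
\end{lemma}

\begin{proof}
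We take $(u,v)=(0,n)$, $(1,n)$, $(n,n+1)$ and $(n-1,n+1)$ in (\ref{eq: R}), and obtain
\begin{align}
z_{2n}&=A_nz_n,\label{eq: r1}\\
A_1z_{2n+1}&=A_nz_{n+2}+A_{n+1}z_{n-1},\label{eq: r2}\\
z_1A_{2n+1}&=A_nz_{3n+2}-A_{n+1}z_{3n+1},\label{eq: r3}\\
z_2A_{2n}&=A_{n-1}z_{3n+1}-A_{n+1}z_{3n-1}.\label{eq: r4}
\end{align}
In particular $z_2=A_1$ is a unit.

Suppose that $A_0,\dots,A_N$ have been expressed, where $N\ge4$. Then (\ref{eq: r1}), together with (\ref{eq: r2}) for $n\ge2$, expresses $z_4,\dots,z_{2N}$ in turn. If $N+1=2n+1$, then $n\ge2$ and $3n+2\le2N$, so (\ref{eq: r3}) expresses $A_{N+1}$. If $N+1=2n$, then $n\ge3$ and $3n+1\le2N$, so (\ref{eq: r4}) does. This proves the first assertion.

In (\ref{eq: r1}) and (\ref{eq: r2}), if the index of $z$ on the left is divisible by $3$, then so are the indices of $z$ on the right. The second assertion follows by induction.
\end{proof}

Next we construct enough solutions to test identities between these Laurent polynomials. Consider the cubic in Tate normal form
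\[
E_{b,c}:\ y^2+cxy+by=x^3+bx^2,\qquad P=(0,0),
\]
where $b$ is invertible, so that $P$ is a smooth point. Let $\psi_n\in\bZ[b,c]$ be the value at $P$ of the $n$-th division polynomial \cite[Exercise 3.7]{Silverman}. For a unit $t$, put
\[
W_n=t^{n^2-1}\psi_n.
\]
These are the division values of $P$ on the rescaled cubic $y^2+tcxy+t^3by=x^3+t^2bx^2$. We have
\begin{equation}\label{eq: initial}
W_1=1,\qquad W_2=t^3b,\qquad W_3=t^8b^3,\qquad W_4=t^{15}b^5(c-1).
\end{equation}
In particular $t=W_2^3/W_3$. Hence, over any ring, a triple $(W_2,W_3,W_4)$ with $W_2$ and $W_3$ invertible comes from exactly one triple $(b,c,t)$.

The sequence $W_n$ satisfies the quartic relations
\begin{equation}\label{eq: quartic}
W_{m+n}W_{m-n}W_r^2=W_{m+r}W_{m-r}W_n^2-W_{n+r}W_{n-r}W_m^2.
\end{equation}
Among them, with $r=1$, are the recurrences
\begin{equation}\label{eq: ward}
\begin{aligned}
W_{2k+1}&=W_{k+2}W_k^3-W_{k-1}W_{k+1}^3,\\
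W_2W_{2k}&=W_k(W_{k+2}W_{k-1}^2-W_{k-2}W_{k+1}^2),
\end{aligned}
\end{equation}
which determine the sequence from its first four terms. The recovery of a cubic and a point from these relations is due to Ward \cite{Ward}.

\begin{lemma}\label{lem: twist}
Let $b,t,\kappa,\mu\in\bC^\times$ and $c\in\bC$. Assume that $E_{b,c}$ is smooth and that $P$ has infinite order. Put $\alpha_0=2$, and $\alpha_n=W_{2n}/W_n$ for $n\ne0$. Then
\[
A_n=\kappa^{[2\nmid n]}\alpha_n,\qquad z_n=\kappa^{[2\mid n]}\mu^{[3\mid n]}W_n
\]
is a normalized solution, where a bracket is $1$ if the condition holds and $0$ otherwise. The points $(A_1,A_2,A_3,A_4,z_3)$ obtained in this way are Zariski dense in $\bC^5$.
\end{lemma}

\begin{proof}
First let $\kappa=\mu=1$. If one of $u,v,w$ is zero, then (\ref{eq: R}) holds by the definition of $\alpha_n$. Assume that none is zero. Let $x_n$ and $Y_n$ be the values at $nP$ of the functions $x$ and $2y+tcx+t^3b$ on the rescaled cubic. We use the standard formulas
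\[
W_{2n}=Y_nW_n^4,\qquad W_{v+w}W_{v-w}=(x_w-x_v)W_v^2W_w^2.
\]
Since $W_u=-W_{v+w}$, they give
\[
\alpha_uW_{v-w}=(W_uW_vW_w)^2\,Y_u(x_v-x_w).
\]
The cyclic sum of $Y_u(x_v-x_w)$ vanishes, because $uP$, $vP$ and $wP$ are collinear.

Now let $\kappa$ and $\mu$ be arbitrary. As $u\equiv v-w\pmod2$, each term of (\ref{eq: R}) acquires exactly one factor $\kappa$. The integers $v-w$, $w-u$ and $u-v$ are congruent modulo $3$, so all three terms acquire the same power of $\mu$. Thus (\ref{eq: R}) still holds.

For the last assertion, put $\rho=\alpha_3/\alpha_1=A_3/A_1$. We have $W_2=\alpha_1$ and $W_4=\alpha_1\alpha_2$. The formulas (\ref{eq: ward}) for $W_6$, $W_5$ and $W_8$ read
\[
W_5=\alpha_2^2+\rho,\qquad W_3^3=\alpha_1^4\alpha_2-W_5,\qquad\alpha_4=\rho W_3^3-W_5^2.
\]
Therefore
\[
A_4=\kappa^{-4}A_1^3A_2A_3-(A_2^2+\rho)(A_2^2+2\rho).
\]
Given a general point of $\bC^5$, we solve this equation for $\kappa$, then find $W_2,W_3,W_4$ from the preceding ones, and set $\mu=z_3/W_3$. So the rational map $(b,c,t,\kappa,\mu)\mapsto(A_1,A_2,A_3,A_4,z_3)$ is dominant. The hypotheses exclude only countably many hypersurfaces from its source, and density follows.
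\end{proof}

\begin{proposition}\label{prop: periodic}
Let $(A,z)$ be a normalized solution in $B$ such that $z_{n+p}=z_n$ for all $n$. Then there are unique $b,t\in B^\times$ and $c\in B$ with
\[
z_n=t^{n^2-1}\psi_n(b,c)\qquad\text{for all }n\in\bZ.
\]
\end{proposition}

\begin{proof}
Fix $m,n,r\in6\bZ$. Replace each $W_k$ in (\ref{eq: quartic}) by the Laurent polynomial which expresses $z_k$ in Lemma~\ref{lem: universal}, and take the difference of the two sides. For the solutions in Lemma~\ref{lem: twist} we have $z_k=\kappa\mu W_k$ whenever $6\mid k$. Since (\ref{eq: quartic}) is homogeneous, the difference vanishes on a Zariski dense subset of $\bC^5$. It is therefore the zero Laurent polynomial. So in every normalized solution, over any ring $B$, the sequence $z$ satisfies (\ref{eq: quartic}) for $m,n,r\in6\bZ$.

Every integer is congruent modulo $p$ to a multiple of $6$. Hence our periodic sequence satisfies (\ref{eq: quartic}) for all $m,n,r$, and in particular it satisfies (\ref{eq: ward}).

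Choose $k$ with $3k\equiv1\pmod p$. By Lemma~\ref{lem: universal}, $z_3$ divides $z_{3k}=1$. Thus $z_2$ and $z_3$ are units, and (\ref{eq: initial}) gives a unique triple $(b,c,t)$ with $W_n=z_n$ for $1\le n\le4$. By (\ref{eq: ward}), the two sequences agree everywhere.
\end{proof}

\section{The scheme $S$}\label{sec: scheme}

In this section we work over $\Lambda$. This is enough for Theorem~\ref{thm: equations}, since $\Lambda$ is faithfully flat over $\bZ[1/2p]$. Put
\[
C=\Spec\Lambda[b^{\pm1},c]/(\psi_p).
\]
We recall why $C$ is a modular curve. The equation $\psi_n=0$ defines the locus where $nP=O$ in the smooth part of $E_{b,c}$. So on $C$ the point $P$ has exact order $p$ in every fibre, and $\psi_n$ is a unit for $p\nmid n$. No fibre is a cuspidal cubic, because the additive group has no $p$-torsion when $p$ is invertible. Conversely, a Weierstrass cubic with a smooth point of exact order $p$ has a unique Tate normal form. Thus $C$ is the open subscheme of the fine moduli scheme $X_1(p)_\Lambda$ on which the generalized elliptic curve has irreducible fibres. By \cite{DR}, it is smooth of relative dimension one over $\Lambda$, and $C_\bC$ is connected.

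Let $U\subset S$ be the open subscheme where $A_0\ne0$.

\begin{proposition}\label{prop: chart}
(1) On $U$, no coordinate $z_n$ with $n\ne0$ vanishes.\\
(2) There is a unit $\varepsilon$ on $C$ and a closed immersion of $U$ into
\[
\widetilde C=\Spec\cO(C)[t]/(t^p-\varepsilon),
\]
under which $D$ corresponds to $t\mapsto\zeta t$.
\end{proposition}

\begin{proof}
Let $U'\subset U$ be the affine open subscheme where $A_0z_2\ne0$, and let $B$ be its coordinate ring. The relation $A_0z_2=2A_1z_1$ shows that $A_1$ and $z_1$ do not vanish on $U'$. We scale the coordinates so that $A_0=2$ and $z_1=1$, and regard them as sequences of period $p$. They form a normalized solution in $B$.

By Proposition~\ref{prop: periodic}, $z_n=t^{n^2-1}\psi_n(b,c)$. Since $z_p=0$, we have $\psi_p(b,c)=0$, and we obtain a homomorphism $\cO(C)[t^{\pm1}]\to B$. For $p\nmid n$, the element $z_n$ is the image of a unit, and $A_n=z_{2n}/z_n$. So the homomorphism is surjective.

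The equations $z_{p+1}=1$ and $z_{p-1}=-1$ show that $t^{p(p+2)}$ and $t^{p(p-2)}$ are images of units on $C$. As $\gcd(p+2,p-2)=1$, the same is true of $t^p$. This gives a closed immersion $U'\to\widetilde C$. The operator $D$ multiplies $z_n/z_1$ by $\zeta^{n^2-1}$, so it sends $(b,c,t)$ to $(b,c,\zeta t)$.

It remains to prove that $U'=U$. Let $(A,z)$ be a geometric point of $U$, and choose $k\in\bF_p^\times$ with $z_{2k}\ne0$. The pair $(A_{kn},z_{kn})_n$ again satisfies (\ref{eq: R}), and it lies in $U'$. By the above, $z_{kn}\ne0$ for all $n\ne0$. In particular $z_2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: equations}]
(1) The scheme $\widetilde C$ is an \'etale $\mu_p$-torsor over $C$, so it is smooth of relative dimension one over $\Lambda$. Since $C_\bC$ is connected, $\mu_p$ permutes the components of $\widetilde C_\bC$ transitively.

Let $X'=\varphi(X(p))$. This is an irreducible curve, and it lies in $S_\bC$ by Proposition~\ref{prop: identity}. It meets $U_\bC$, because $A_0(\tau)\ne0$. Hence $X'\cap U_\bC$ is a closed irreducible curve in $\widetilde C_\bC$, that is, a component. It is stable under $D$ by Lemma~\ref{lem: symmetry}(2). Therefore
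\[
X'\cap U_\bC=U_\bC=\widetilde C_\bC.
\]
So the closed subscheme $U$ of $\widetilde C$ contains the generic fibre. As $\widetilde C$ is flat over $\Lambda$, we get $U=\widetilde C$. By Lemma~\ref{lem: symmetry}(1) and (3), the $G$-translates of $U$ cover $S$. Hence $S$ is smooth of relative dimension one.

(2) The curve $X'$ is $G$-stable and contains $U_\bC$, so $X'=S_\bC$. The map $\varphi$ is an embedding by Theorem~\ref{thm: classical}(2), and $S_\bC$ is reduced. Thus $\varphi$ is an isomorphism onto $S_\bC$.

(3) We claim that at every geometric point of $\bP_+$, the kernel of $M(A)$ has dimension at most one. By Lemma~\ref{lem: symmetry}(1) and (3), we may assume $A_0\ne0$. A nonzero vector $z$ in the kernel then gives a point of $U$, so $z_1\ne0$ by Proposition~\ref{prop: chart}(1). Thus the linear form $z_1$ is injective on the kernel, which proves the claim.

Let $r=(p-1)/2$ be the number of columns of $M(A)$. By the claim, some minor of size $r-1$ is invertible near any given point of $\bP_+$. There, row and column operations bring $M(A)$ to the form
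\[
\begin{pmatrix}I_{r-1}&0\\0&g\end{pmatrix},
\]
where $g$ is a column with entries $g_i$. The maximal minors generate the same ideal as the $g_i$. In the new coordinates $z'_1,\dots,z'_r$, the scheme $S$ is defined by $z'_1=\dots=z'_{r-1}=0$ and the equations $g_i=0$. So it projects isomorphically onto the zero scheme of the $g_i$.
\end{proof}

\begin{remark}
In V\'elu's treatment of the $z$-curve \cite{Velu}, quartic relations such as (\ref{eq: quartic}) are imposed as defining equations. Here they are consequences of (\ref{eq: R}). Equations of low degree for $X_1(p)$, obtained from identities between elliptic functions, were given by Borisov, Gunnells and Popescu \cite{BGP}.
\end{remark}

\section{Linear normality}\label{sec: normal}

We now work over $\bC$. We will identify sections of $\cL$ with modular forms of weight $1/2$. A similar use of theta constants to describe forms of fractional weight appears in Ibukiyama \cite{Ibukiyama}. We need the following theorem.

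\begin{theorem}[Serre and Stark \cite{SS}]\label{thm: SS}
Every holomorphic modular form of weight $1/2$ on $\Gamma_1(4N)$ is a linear combination of series $\sum_{m\in\bZ}\chi(m)q^{dm^2}$, where $d\ge1$ and $\chi$ is an even Dirichlet character.
\end{theorem}

Put $\mathcal{Q}=q^{1/24p}\,\bC[[q^{1/p}]]$. Each $A_n(\tau)$ lies in $\mathcal{Q}$, since $m^2\equiv1\pmod{24}$ when $m$ is prime to $6$. The next lemma is of the kind covered by Skoruppa's decomposition of the forms of weight $1/2$ into Weil representations \cite{Skoruppa}. We give a direct proof.

\begin{lemma}\label{lem: theta}
Let $f$ be a holomorphic modular form of weight $1/2$ on a congruence subgroup. Assume that $f(\tau)$ and $\tau^{-1/2}f(-1/\tau)$ both lie in $\mathcal{Q}$. Then $f$ is a linear combination of the $A_n$ and, if $p\equiv1\pmod{24}$, of $\eta$.
\end{lemma}

\begin{proof}
The form $f(24p\tau)$ has integral exponents, so it is modular on some $\Gamma_1(4N)$. By Theorem~\ref{thm: SS}, we can write $f$ as a finite sum
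\[
f=\sum_df_d,\qquad f_d=\sum_{m\in\bZ}\phi_d(m)\,q^{dm^2/24p},
\]
where $d$ runs over squarefree positive integers and each $\phi_d$ is even and periodic. For different $d$, the nonzero exponents are different. Since $f\in\mathcal{Q}$, the function $\phi_d$ vanishes on the integers which are not prime to $6$. (For $m=0$ this follows by periodicity.)

Write $\phi_d(m)=\sum_{x\in\bQ/\bZ}c_d(x)e(mx)$. The function $c_d$ is even and has finite support. Poisson summation gives
\[
f_d(-1/\tau)=\Bigl(\frac{12p\tau}{id}\Bigr)^{1/2}\sum_{y\in\bQ}c_d(y)\,q^{6py^2/d}.
\]
Again the nonzero exponents are different for different $d$. So the second hypothesis gives
\[
y\ne0,\ c_d(y)\ne0\quad\Longrightarrow\quad(12py)^2/d\in1+24\bZ.
\]
As $d$ is squarefree, the conclusion says that $12py=dk$ for an integer $k$ prime to $6$, and that $d\equiv1\pmod{24}$.

Suppose $f_d\ne0$. We apply this to two nonzero numbers $y$ and $y+1$ in the support of $c_d$, and find that $d\mid12p$. Hence either $d=1$, or $d=p$ and $p\equiv1\pmod{24}$.

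Put $N=12p/d$. We have shown that $c_d$ is supported on the fractions $k/N$ with $k$ prime to $6$. Thus $\phi_d$ has period $N$, and
\[
\phi_d(m)+\phi_d(m+N/2)=0,\qquad\phi_d(m)+\phi_d(m+N/3)+\phi_d(m+2N/3)=0.
\]
Regard $\phi_d$ as a function on $\bZ/4\bZ\times\bZ/3\bZ\times\bZ/(p/d)\bZ$. In each of the first two variables it is supported on the units, and the two equations say that it is odd in that variable. So $\phi_d=\chi_{12}\,\xi$, where $\xi$ has period $p/d$. For $d=1$ this gives $f_1=\sum_{n\in\bF_p}\xi(3n)A_n$. For $d=p$ the function $\xi$ is constant, and $f_p$ is a multiple of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: normal}]
Let $s_n\in H^0(X(p),\cL)$ be the pullback of the coordinate $A_n$. To a section $s$ we attach the function
\[
f_s=(s/s_0)\,A_0(\tau)
\]
on the upper half plane. The map $s\mapsto f_s$ is linear and injective, and it sends $s_n$ to $A_n(\tau)$.

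The $s_n$ generate $\cL$. So near each point of $X(p)$, cusps included, we have $f_s=hA_n$ for some $n$ and some rational function $h$ on $X(p)$ which is regular at that point. Hence $f_s$ is a holomorphic modular form of weight $1/2$ on a congruence subgroup. The cusps have width $p$. Taking the point to be $\infty$, we see that $f_s\in\mathcal{Q}$. Taking it to be $0$ and using Lemma~\ref{lem: symmetry}(2), we see that $\tau^{-1/2}f_s(-1/\tau)\in\mathcal{Q}$.

By Lemma~\ref{lem: theta}, the dimension of $H^0(X(p),\cL)$ is at most the number in the theorem. The $s_n$ span a space of dimension $(p+1)/2$, so the case $p\not\equiv1\pmod{24}$ is proved.

Now assume $p\equiv1\pmod{24}$. By the criterion for $\eta$-quotients \cite[Theorem 1.64]{Ono}, the function $\eta(\tau)/\eta(p\tau)$ transforms under $\Gamma_0(p)$ by the quadratic character modulo $p$. So it is a rational function on $X(p)$, and
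\[
s=\bigl(\eta(\tau)/A_0(\tau)\bigr)\,s_0
\]
is a rational section of $\cL$. It is regular away from the cusps, since $A_0(\tau)=\pm2\eta(p\tau)$ has no zeros.

The least order in $q$ among the $A_n$ at $\infty$ is $1/24p$. By Lemma~\ref{lem: symmetry}(2), the same is true at every cusp. An index $n$ which attains this order gives a local generator $s_n$ of $\cL$. The order of $\eta$ at every cusp is $1/24$, so $s/s_n=\eta/A_n$ is regular there. Thus $s$ is a global section.

Finally, $\eta$ is not a linear combination of the $A_n$, because $1/24$ is not of the form $m^2/24p$. So the dimension is $(p+3)/2$.
\end{proof}

\begin{remark}\label{rem: degree}
The same orders give the divisor of $s_0$. The form $\eta(p\tau)$ has order $p/24$ in $q$ at the $(p-1)/2$ cusps above the cusp $\infty$ of $X_0(p)$, and order $1/24p$ at the others. So $s_0$ vanishes to order $(p^2-1)/24$ at each of the former, and nowhere else. Hence $\deg\cL=(p-1)(p^2-1)/48$ and $\cL=\lambda^{(p-1)/2}$.

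In \cite[Theorem 2.6]{Dolgachev} the $A$-curve is defined by an irreducible subrepresentation of $H^0(X(p),\lambda^{(p-1)/2})$ of dimension $(p+1)/2$. By Theorem~\ref{thm: normal}, this can only be the span of the $s_n$. So the two definitions agree.
\end{remark}

\begin{remark}
The extra section can also be seen without modular forms. The sum of the cusps is an invariant divisor of degree $(p^2-1)/2$, so its class is $\lambda^{12}$. When $24\mid p-1$, a multiple of this divisor belongs to $|\cL|$. It is not a hyperplane section of the $A$-curve, because the even Weil representation has no invariant line.
\end{remark}

\section{Data: the $A$-curve for some primes}\label{sec: data}

Table~\ref{table: data} lists the genus of $X(p)$, the ambient space and the degree of the $A$-curve, the size of $M(A)$, and the dimension given by Theorem~\ref{thm: normal}. The last two rows are the first two primes for which Conjecture~\ref{conj: AR} fails.

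\begin{table}[h]
\centering
\caption{Invariants of the $A$-curve}\label{table: data}
\begin{tabular}{|r|r|c|r|c|c|}
\hline
$p$&genus&$\bP_+$&degree&size of $M(A)$&$\dim H^0(X(p),\cL)$\\\hline\hline
5&0&$\bP^2$&2&$2\times2$&3\\\hline
7&3&$\bP^3$&6&$4\times3$&4\\\hline
11&26&$\bP^5$&25&$10\times5$&6\\\hline
13&50&$\bP^6$&42&$14\times6$&7\\\hline
17&133&$\bP^8$&96&$24\times8$&9\\\hline
73&14875&$\bP^{36}$&7992&$444\times36$&38\\\hline
97&35673&$\bP^{48}$&18816&$784\times48$&50\\\hline
\end{tabular}
\end{table}

\begin{example}
For $p=5$ the equations are $A_0z_2=2A_1z_1$ and $A_0z_1=-2A_2z_2$. The $A$-curve is the conic $A_0^2+4A_1A_2=0$.

For $p=7$ we have
\[
M(A)=\begin{pmatrix}-2A_1&A_0&0\\0&-2A_2&-A_0\\-A_0&0&-2A_3\\-A_3&-A_1&A_2\end{pmatrix}.
\]
Its four maximal minors are cubics defining the space sextic, and the first three rows give $A_0^3-8A_1A_2A_3$. If we eliminate the $A_n$ instead, we obtain Klein's quartic in the form $z_1^3z_2=z_2^3z_3+z_3^3z_1$.
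\end{example}

Theorem~\ref{thm: equations} describes the $A$-curve as a scheme. It does not give generators of its homogeneous ideal, and the degree of the minors grows with $p$.

\begin{question}
In which degrees is the homogeneous ideal of the $A$-curve generated?
\end{question}

Proposition~\ref{prop: periodic} uses only that the period is prime to $6$. Primality enters in Lemma~\ref{lem: symmetry}(3) and in Section~\ref{sec: scheme}.

\begin{question}
Let $N$ be a composite integer prime to $6$. What are the components of the scheme defined by (\ref{eq: R}) with indices in $\bZ/N\bZ$?
\end{question}

\end{document}
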